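\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\def\e{\varepsilon}

\begin{document}
\title{On the oligarchy transition in the yard-sale model of a market economy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the yard-sale model with a wealth tax of rate $\chi$ and a bias of strength $\zeta$ in favour of the richer trader. Formal and numerical work predicts that for $\zeta>\chi$ an oligarchy takes the fraction $1-\chi/\zeta$ of all wealth. We prove this for every solution of the Fokker-Planck equation of the model. We also prove it for the stationary market of $N$ agents with stakes $o(1/N)$, where the oligarchy is a single agent. The Fokker-Planck equation has a steady state exactly when $\zeta\le\chi$, and this state is unique. For the steady states of the underlying Boltzmann equation the prediction fails. As the stakes vanish the threshold is the same, but the oligarchy holds the fraction $1-\sqrt{\chi/\zeta}$.
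\end{abstract}

{\bf Keywords.} Econophysics, yard-sale model, Boltzmann equation, Fokker-Planck equation, wealth condensation.

\tableofcontents

\section{Introduction}

In the yard-sale model \cite{Ch,Ha} two agents toss a coin for a fixed fraction $\e$ of the poorer one's wealth. Even with a fair coin, one agent ends up owning everything. This collapse has been studied through the Gini coefficient \cite{BJM,CB} and proved by probabilistic arguments \cite{Cho,BG}. Those results concern markets without redistribution.

Boghosian and collaborators \cite{B6} added a tax of rate $\chi$, shared equally among the agents, and a bias proportional to $\zeta$ times the difference of wealths. From asymptotic and numerical solutions of the resulting Fokker-Planck equation they found a phase transition. For $\zeta\le\chi$ the market settles in an ordinary distribution. For $\zeta>\chi$ a vanishing part of the population, the oligarchy, holds the fraction
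\begin{equation}\label{c}
c=(1-\chi/\zeta)_+
\end{equation}
of the total wealth. A shifted version of the model fits United States wealth data closely \cite{LBL}, and the transition has reached a wide audience \cite{Bo}. Later work describes the oligarchy by nonstandard analysis \cite{DWLB}, relates the two phases by the duality $\chi\leftrightarrow\zeta$ \cite{LB}, and examines the tails near criticality \cite{PB}. Condensation has also been reported in other games with wealth-dependent odds \cite{IMM}.

Formula \eqref{c} is the stable equilibrium of a logistic law for the share of an oligarchy that is already separated from the rest of the population \cite{B6,DWLB}. To our knowledge, it has not been proved that this separation takes place, either for the equation or for the market of agents. Nor has it been proved that the steady state exists and is unique.

We settle these questions for all $\chi,\zeta>0$. The threshold is always $\zeta=\chi$. Above it, the share of the oligarchy depends on the order of the limits:
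\begin{center}
\begin{tabular}{lll}
Fokker-Planck equation, $t\to\infty$ & $1-\chi/\zeta$ & Theorem \ref{T1}\\
Boltzmann steady states, $\e\to0$ & $1-\sqrt{\chi/\zeta}$ & Theorem \ref{T3}\\
$N$ agents in equilibrium, $N\to\infty$, $N\e\to0$ & $1-\chi/\zeta$ & Theorem \ref{T4}
\end{tabular}
\end{center}
We know of no earlier prediction of the second line.

Our tool is the continuous trading limit of Cordier, Pareschi and Toscani \cite{CPT}. They expand the weak form of a Boltzmann equation to second order, in a regime where the mean and the variance of a trade are comparable. The limit has a Pareto tail whose exponent is set by the ratio of a linear restoring drift to a multiplicative noise (see also \cite{BM}). We use this expansion with test functions that depend on $\e$ or $N$, so that it also sees the wealth escaping to infinity. Their Pareto mechanism then reappears between the two classes, with an exponent of order $1/\e$, and it selects the square root.

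Section 2 describes the model. Section 3 treats the Fokker-Planck equation, which we rewrite as an exact equation of Fisher-KPP type. The limit of the kinetic steady states is taken in Section 4, and finite markets are studied in Section 5.

\section{A kinetic model of biased exchanges}

Fix $\chi,\zeta>0$ and let $0<\e\le1/3$. We write $g=\zeta-\chi$, and $\wedge$, $\vee$ for minimum and maximum. Two agents with wealths $w,x\ge0$ trade according to
\begin{equation}\label{rule}
w'=w+\e\eta\,(w\wedge x),\qquad x'=x-\e\eta\,(w\wedge x),
\end{equation}
where $\eta=\pm1$ has mean $\psi(\zeta\e(w-x))$. In \cite{B6}, $\psi(s)=s$, which defines a probability only for $|s|\le1$. We let $\psi$ be any odd $C^2$ function with
\[
0\le\psi'\le1=\psi'(0),\qquad |\psi(s)|<1\ \hbox{ for all }s,\qquad \sup|\psi''|<\infty .
\]
One may take $\psi=\tanh$, or a function equal to $s$ near the origin. Each agent trades at rate $\e^{-2}$. Between trades, taxation gives $\dot w=\chi(1-w)$. The mean wealth is one.

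For a probability measure $f$ on $[0,\infty)$ with mean one, put
\[
\cL_\e\phi(w)=\chi(1-w)\phi'(w)+\e^{-2}\int E[\phi(w')-\phi(w)]\,f(dx).
\]
The Boltzmann equation, in weak form, is
\begin{equation}\label{bol}
\frac d{dt}\int\phi\,df=\int\cL_\e\phi\,df
\end{equation}
for all $\phi$ with $\phi'$ bounded and Lipschitz. The collision rate is bounded, so Picard iteration gives a solution, and the mean is conserved.

As in \cite{CPT}, we expand to second order:
\begin{equation}\label{taylor}
\cL_\e\phi(w)=b_\e(w)\phi'(w)+\int(w\wedge x)^2\,E\!\int_0^1(1-s)\,\phi''\big(w+s(w'-w)\big)\,ds\,f(dx).
\end{equation}
The drift and the variance of the trades are
\[
b_\e(w)=\chi(1-w)+\frac1\e\int\psi(\zeta\e(w-x))(w\wedge x)f(dx),\qquad v(w)=\int(w\wedge x)^2f(dx).
\]
Differentiation gives
\begin{equation}\label{bprime}
b_\e'(w)=-\chi+\int\Big[\zeta\psi'(\zeta\e(w-x))(w\wedge x)-\e^{-1}\psi(\zeta\e(x-w)_+)\Big]f(dx).
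\end{equation}
So $|b_\e'|\le\chi+\zeta$, and $b_\e'$ is Lipschitz uniformly in $\e$ and $f$. Moreover
\begin{equation}\label{bounds}
v\le w\wedge w^2,\qquad |b_\e|\le\chi+(\chi+\zeta)w,\qquad b_\e\le\chi(1-w)+1/\e .
\end{equation}
Below, $K$ denotes constants independent of $\e$ and $N$.

Equation \eqref{bol} has steady states of mean one. To see this, draw $w,x$ independently from $f$, and map $f$ to the law of $1+e^{-\chi\tau}(w'-1)$, where $\tau$ is an independent exponential time of mean $\e^2$. This map is weakly continuous and preserves the mean. It sends a variance $V$ to at most $(V+2\e+\e^2)/(1+2\chi\e^2)$. It therefore preserves the compact convex set of laws with mean one and $V\le(2+\e)/(2\chi\e)$. The Schauder-Tychonoff theorem gives a fixed point, which is a steady state by an integration by parts in $\tau$.

For any steady state of mean one, take $\phi'=2(w\wedge R)$ in \eqref{taylor} and let $R\to\infty$. By \eqref{bounds},
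\begin{equation}\label{M2}
2\chi\int w^2\,df\le 2\chi+1+2/\e .
\end{equation}

\section{Main properties of the Fokker-Planck equation}

Let the initial datum have a finite second moment $M_2$. By \eqref{taylor} and \eqref{bounds}, $M_2$ stays bounded on bounded time intervals, uniformly in $\e$. Let $\phi$ be smooth, with $\phi''$ compactly supported in $[0,\infty)$. The last term of \eqref{taylor} then differs from $v\phi''/2$ by a quantity whose integral is at most $K\e M_2$. The integrand in $b_\e$ converges locally uniformly and is dominated by $\zeta wx$, which is uniformly integrable. The solutions are also equicontinuous in time. So, as in \cite{CPT}, a subsequence converges as $\e\to0$ to a weak solution of
\begin{equation}\label{FP}
\partial_tf+\partial_w(bf)=\tfrac12\partial_w^2(vf),\qquad
b(w)=\chi(1-w)+\zeta\int(w-x)(w\wedge x)f(dx).
\end{equation}
This is the equation of \cite{B6}. By a weak solution we mean any weakly continuous family of probability measures on $[0,\infty)$ of mean one such that $\frac d{dt}\int\phi\,df=\int(b\phi'+v\phi''/2)\,df$ for these $\phi$. No second moment is needed in what follows.

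We measure concentration by the wealth in excess of the level $w$,
\[
C(w,t)=\int(x-w)_+\,f(dx,t).
\]
This function is continuous, and in $w$ it is convex and nonincreasing, with $C(0,t)=1$. By Dini's theorem it tends to zero as $w\to\infty$, locally uniformly in $t$. Let $a=-\partial_wC=f((w,\infty))$. Direct computation gives
\begin{equation}\label{id}
b(0)=\chi,\qquad b'=g-2\zeta C,\qquad wb'-b=\zeta v-\chi,\qquad v'=2wa .
\end{equation}
Consequently
\[
\int_{x>w}b\,df=ba+\int_w^\infty b'(y)a(y)\,dy=ba+gC-\zeta C^2 .
\]
Test \eqref{FP} with $\phi(x)=\int(x-w)_+\xi(w)\,dw$, where $\xi\in C_c^\infty(0,\infty)$. We obtain an equation of Fisher-KPP type,
\begin{equation}\label{KPP}
\cP C:=\partial_tC+b\,\partial_wC-\tfrac12v\,\partial_w^2C-gC+\zeta C^2=0 .
\end{equation}
The logistic law of the oligarchy is thus present at every finite level of wealth.

Equation \eqref{KPP} holds classically for $w,t>0$. Indeed, $C$ is Lipschitz in $w$, and mollifying the equation in $w$ shows that it is locally $\frac12$-H\"older in $t$. By \eqref{id} the same holds locally for $b$ and $v$, and $v>0$. Interior regularity for linear parabolic equations \cite[Ch.~III, \S\S11--12]{LSU} gives H\"older continuity of $\partial_wC$, hence of $\partial_wv$, and then of $\partial_w^2C$ and $\partial_tC$. The strong maximum principle gives $C>0$ for $t>0$. In $\cP$ we always keep the coefficients $b,v$ of the given solution.

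We first bound $C$ from above. Suppose that a smooth function $B>c$ is reached by $C$ from below, for the first time, at an interior point. There $\cP B\le0$. Since $C>c$ on $[0,w]$, \eqref{id} gives $b\le\chi-|g|w$ at this point. Also
\[
\zeta B^2-gB=\zeta(B-c)^2+|g|(B-c).
\]
Take $B=c+2/(\zeta t)+K_0/(K_0+w)$ with $K_0=(1+\chi)/\zeta$. Using $v\le w$,
\[
\cP B\ge-\frac2{\zeta t^2}-\frac{(\chi+1)K_0}{(K_0+w)^2}+\frac4{\zeta t^2}+\frac{\zeta K_0^2}{(K_0+w)^2}>0 .
\]
If $g>0$, take also $B=c+2e^{-gt/2}+e^{-\kappa w}$ with $\kappa=2g\wedge(g/\chi)$. Then
\[
\cP B\ge ge^{-gt/2}+\big[(gw-\chi)\kappa-\tfrac12w\kappa^2+g\big]e^{-\kappa w}>0 .
\]
Neither barrier can be reached at $t=0$, at $w=0$ or near $w=\infty$. Therefore
\begin{equation}\label{up}
C\le c+\frac2{\zeta t}+\frac{K_0}{K_0+w},\qquad\hbox{and}\qquad C\le c+2e^{-gt/2}+e^{-\kappa w}\quad\hbox{if }g>0 .
\end{equation}

For the lower bound let $g=\zeta c>0$. We must show that the drift cannot carry the oligarchy back. Let $L$ be large and $R=\kappa^{-1}\log L$. By \eqref{up}, $C(R,t)\le c+2/L$ for $t\ge t_0(L)$. On $[R,w]$ the function $C$ lies below its chord, so $\int_0^wC\le R+\frac w2(c+2/L+C(w))$. This is trivially true for $w\le R$ as well. By \eqref{id},
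\begin{equation}\label{blow}
b(w)\ge-\zeta wC(w)-e_L\quad\hbox{for }w\le L,\ t\ge t_0,\qquad e_L=2\zeta(R+1).
\end{equation}

As is customary for KPP equations, we now use a compactly supported subsolution. Fix $0<\gamma<c/3$. Choose a nonincreasing $\beta\in C^2[0,1]$ with $|y\beta'(y)|\le\gamma$, such that $\beta=1$ near $0$ and $\beta(y)=(1-y)^2\le c/4$ on some interval $[y_1,1]$. This is possible because $\int_0dy/y$ diverges. Put
\[
B=\delta(t)\beta(w/L),\qquad \dot\delta=\zeta\delta(c-3\gamma-\delta),
\]
with $0<\delta(t_0)<c-3\gamma$ so small that $B<C$ on $[0,L]$ at time $t_0$. A first contact would occur at some $0<w<L$, with $\cP B\ge0$. At that point, $B\le\delta$ and \eqref{blow} give
\begin{equation}\label{sub}
\cP B\le-3\zeta\gamma B+bB'-\tfrac12vB''\le-2\zeta\gamma B+e_L|B'|-\tfrac12vB'' .
\end{equation}
There are three cases.
\begin{itemize}
\item If $w\le y_1L$, the last two terms are $O(B\log L/L)$.
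\item If $w>y_1L$ and $b\ge0$, the middle expression in \eqref{sub} is negative.
\item If $w>y_1L$ and $b<0$, then $\zeta v\ge wb'\ge gw/2$ by \eqref{id}. Hence $\frac12vB''\ge cy_1\delta/(2L)$, whereas $e_L|B'|\le\zeta\gamma B+\delta e_L^2/(\zeta\gamma L^2)$.
\end{itemize}
In each case $\cP B<0$ for large $L$, whatever the value of $\delta$. So $C>B$ for all $t\ge t_0$. Since $\delta(t)\to c-3\gamma$, with $L$ arbitrarily large and $\gamma$ arbitrarily small, we arrive at our first result.

\begin{theorem}\label{T1}
Every weak solution of \eqref{FP} satisfies, for all $w\ge0$,
\[
c\le\liminf_{t\to\infty}C(w,t)\le\limsup_{t\to\infty}C(w,t)\le c+\frac{1+\chi}{1+\chi+\zeta w}.
\]
In particular, every weak limit point of $f(t)$ as $t\to\infty$ has mean $1-c$. The fraction of wealth that escapes to infinity is exactly $c=(1-\chi/\zeta)_+$.
\end{theorem}

Now let $f$ be a steady weak solution. Taking $\phi'=\xi(w/r)$, with $\xi$ compactly supported and $r\to0$, shows that $f$ has no atom at zero. Taking $\phi'\in C_c^\infty(0,\infty)$ shows that $q=vf/2$ solves
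\begin{equation}\label{q}
q'=(2b/v)\,q .
\end{equation}
So $f$ has a positive continuous density on $(0,\infty)$. If $g>0$, then $b'\to g$ at infinity, so $q$ eventually increases and $f\ge2q/w$ is not integrable. There is thus no steady state for $g>0$.

Let $g\le0$. Near zero $2b/v\ge\chi/w^2$, so $f$ and $F=1-a$ vanish faster than any power of $w$. By \eqref{id},
\begin{equation}\label{near}
v=w^2-2\int_0^wyF\,dy,\qquad b=\chi-(\chi+\zeta)w+\zeta w^2-2\zeta\int_0^w(w-y)F\,dy .
\end{equation}
Integrating \eqref{q}, we find near zero the inverse Gamma shape of \cite{CPT}:
\begin{equation}\label{k}
f(w)\sim k\,w^{-2-2(\chi+\zeta)}e^{-2\chi/w}\quad(w\to0),\qquad k>0 .
\end{equation}
Next take $U=1-C\in(0,1)$ as the independent variable, as in Crocco's transformation for boundary layers. Equation \eqref{KPP} reads $q=-ba+\zeta C^2+|g|C$. With \eqref{id} this gives
\begin{equation}\label{crocco}
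\frac{dw}{dU}=\frac1a,\qquad\frac{dv}{dU}=2w,\qquad
-\frac{da}{dU}=\frac fa=2\zeta-\frac{2\chi}v+P_1\frac wv+\frac{P_2}{av},
\end{equation}
where $P_1=4\zeta(1-U)+2|g|$ and $P_2=2\zeta(1-U)^2+2|g|(1-U)$ are positive.

Consider two steady states $f_1,f_2$ with constants $k_1\le k_2$. Suppose first that $k_1=k_2$, and let $\Delta(w)=\sup_{(0,w]}|\log(f_2/f_1)|$. For small $w$ we have $|F_1-F_2|\le2\Delta F_1$. Then \eqref{q} and \eqref{near} give
\[
\Delta(w)\le K\Delta(w)\Big(F_1(w)+\int_0^wy^{-2}F_1(y)\,dy\Big).
\]
So $f_1=f_2$ near zero. They then agree everywhere, by uniqueness for the system \eqref{crocco}.

Suppose instead that $k_1<k_2$, and compare the two states at equal $U$. Since $w_i(U)-U$ vanishes faster than any power, \eqref{k} shows that $\rho=a_1/a_2$ satisfies
\[
\frac{d\log\rho}{dU}=\frac{f_2}{a_2^2}-\frac{f_1}{a_1^2}>0
\]
for small $U$. Assume that this holds on $(0,U_0)$, with $U_0<1$. By \eqref{crocco}, $w_2/w_1$ is a running weighted average of the increasing function $\rho$, so it is increasing. Likewise $v_2/v_1$ is a running weighted average of $w_2/w_1$. Hence
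\[
1\le v_2/v_1\le w_2/w_1\le a_1/a_2\qquad\hbox{on }(0,U_0].
\]
Each term on the right of the last equation in \eqref{crocco} is then at least as large for the second state. So $-da_2/dU\ge-da_1/dU>0$ on $(0,U_0]$. As $a_2<a_1$, we get $d\log\rho/dU>0$ at $U_0$ too. These inequalities therefore persist on $(0,1)$, and $a_1-a_2$ is positive and nondecreasing there. This is impossible, since both $a_i$ vanish as $U\to1$. We have shown the following.

\begin{theorem}\label{T2}
Equation \eqref{FP} has no steady state if $\zeta>\chi$, and at most one if $\zeta\le\chi$.
\end{theorem}

Existence for $\zeta\le\chi$ is proved in the next section, and we call the steady state $G_{\chi,\zeta}$. Its tail can be read from $q'/q=2(\chi+wb')/v-2\zeta$, where $b'\le0$. If $v$ were unbounded, $q$ would decay exponentially, which would bound $v$. So $v\to M_2<\infty$ and $wC\to0$. As predicted in \cite{B6}, $\log G_{\chi,\zeta}\sim-|g|w^2/M_2$ for $\zeta<\chi$, and $\log G_{\chi,\chi}\sim-2\chi(1-1/M_2)w$.

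\section{The continuous trading limit of the steady states}

Let $f_\e$ be any steady states of \eqref{bol} with mean one, and let $b_\e,v_\e$ be their coefficients. To follow the rich agents, let $\mu_\e$ be the image of the probability measure $wf_\e(dw)$ under $u=\e w$. This family is tight by \eqref{M2}. We work along a sequence $\e\to0$ on which $f_\e\to f$ and $\mu_\e\to\mu$ weakly. Put
\[
m=\int w\,df,\qquad J_\e=\frac1\e\int\psi(\zeta\e x)f_\e(dx)\ \longrightarrow\ J=\int\frac{\psi(\zeta u)}u\,\mu(du),
\]
where the last integrand equals $\zeta$ at $u=0$. Clearly $m\le\mu(\{0\})$ and $J\le\zeta$. We apply \eqref{taylor} on three ranges of wealth in turn.

\medskip\noindent{\it Wealth of order one.} Write
\[
b_\e(w)=\chi(1-w)-wJ_\e+\frac1\e\int\big[\psi(\zeta\e(w-x))(w\wedge x)+w\psi(\zeta\e x)\big]f_\e(dx).
\]
The bracket is bounded by $2\zeta\e w^2$ for all $x$. Hence, locally uniformly, $v_\e\to v=\int(w\wedge x)^2f(dx)$ and
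\[
b_\e(w)\to b_0(w)=\chi-(\chi+J-\zeta m)w+\zeta\int(w-x)(w\wedge x)f(dx).
\]
So $\int(b_0\phi'+v\phi''/2)\,df=0$ whenever $\phi'$ is smooth and compactly supported in $[0,\infty)$. A cutoff $\phi'=\xi(w/R)$, $R\to\infty$, extends this to $\phi=w$. By antisymmetry of the kernel,
\begin{equation}\label{bal}
\chi=(\chi+J-\zeta m)\,m .
\end{equation}
Thus $m>0$, and the law of $w/m$ under $f$ is a steady state of \eqref{FP} with parameters $(\chi/m,\zeta m)$. Theorem \ref{T2} forces
\begin{equation}\label{mle}
m\le\sqrt{\chi/\zeta}.
\end{equation}
Also, \eqref{bal} and $J\le\zeta$ give $\chi(1-m)\le\zeta m(1-m)$. If $\zeta\le\chi$, this means that $m=1$, and it proves that $G_{\chi,\zeta}$ exists. From now on $\zeta>\chi$, so that $m<1$.

\medskip\noindent{\it Intermediate wealth.} We show that $\mu(\{0\})=m$. Let $W=W_\e\to\infty$ with $\e W\to0$, and put $P=f_\e([W,2W])$. Take $\xi\in C_c^\infty(1/2,3)$ with $0\le\xi\le1$ and $\xi=1$ on $[1,2]$, and choose $\phi'(w)=b_\e(w)\xi(w/W)^2$. Then $\phi''$ is uniformly Lipschitz, and the jumps that meet its support are $O(\e W)$. Stationarity and \eqref{taylor} give
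\begin{equation}\label{mid}
\int\Big[b_\e^2\xi^2+\tfrac12v_\e b_\e'\xi^2+\frac{v_\e}Wb_\e\xi\xi'\Big]df_\e=o(1).
\end{equation}

Consider $wb_\e'-b_\e$ for $W/2\le w\le3W$, using \eqref{bprime}. The tax contributes $-\chi$. A partner $x\le w$ contributes at least $\zeta x^2-o(1)wx$. A partner $x>w$ contributes $\zeta w^2\psi'(\zeta\e(w-x))\ge0$, which is at least $\zeta w^2/2$ if $x\le2W$. Therefore
\[
wb_\e'\ge b_\e+\zeta W^2P/8-o(W).
\]
Insert this in \eqref{mid}. As $v_\e\le w$, the terms linear in $b_\e$ are at most $K|b_\e|\xi\le b_\e^2\xi^2+K^2$ in absolute value. The interval $[W/2,3W]$ has mass at most $2/W$, and $v_\e\ge W^2P$ on $[W,2W]$. We are left with $\zeta(WP)^3/32\le o(1)$.

So the wealth in $[W,2W]$ tends to zero. Applying this to $2W,4W,\dots$ and using Markov's inequality beyond $2^nW$, we also get $Wf_\e([W,\infty))\to0$.

Now let $\phi'$ be a smooth step from $0$ to $1$ across $[W,2W]$, with $|\phi''|\le K/W$. It gives $\int_{w>W}b_\e\,df_\e=o(1)$. Trades between two agents above $W$ cancel in this integral. In the other trades we replace $\psi(\zeta\e(w-x))$ by $\psi(\zeta\e w)$, at a cost of at most $\zeta Wf_\e([W,\infty))$. With $s=\int_{w\le W}w\,df_\e$, the result is
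\begin{equation}\label{quad}
\chi(1-s)=s\,(J-\zeta s)+o(1).
\end{equation}
Suppose that $m<s_0<\mu(\{0\})$, and let $W$ be an $s_0$-quantile of $wf_\e(dw)$. Then $W\to\infty$ and $\e W\to0$. Also $s\to s_0$, because an atom at $W$ carries vanishing wealth. By \eqref{quad}, a nonzero quadratic polynomial vanishes at every such $s_0$. This is absurd, so $\mu(\{0\})=m$.

\medskip\noindent{\it Wealth of order $1/\e$.} With $w=u/\e$, and locally uniformly in $u>0$,
\[
\frac{b_\e(w)}w\to r(u)=-\chi+\int\frac{\psi(\zeta(u-y))}{u\vee y}\mu(dy),\qquad
\frac{v_\e(w)}w\to\omega(u)=\int\frac{u\wedge y}{u\vee y}\mu(dy).
\]
Here $\omega>0$, because $\mu((0,\infty))=1-m>0$. The choice $\phi'=\xi(\e w)$, with $\xi\in C_c^\infty(0,\infty)$, gives $\int\xi r\,d\mu=0$. So $r=0$ $\mu$-almost everywhere on $(0,\infty)$. By dominated convergence and \eqref{bal},
\[
r(0+)=-\chi+\zeta m-(J-\zeta m)=\zeta m-\chi/m .
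\]

Assume that \eqref{mle} is strict. Then $r\le-2\alpha<0$ on some interval $(0,u_0]$. This interval has no $\mu$-mass, so $\omega(u)\le u/u_0$. An agent in this range feels a linear restoring drift and a multiplicative noise of variance $O(\e)$. That is the situation of \cite{CPT}, with a Pareto exponent of order $1/\e$, and it suggests a power of this order as a test function.

Put $u_1=u_0/3$ and $\theta=1\wedge(\alpha u_0/3)$. Choose $u_2\ge2/\chi$ with $\mu((u_0,u_2))>0$. Then choose $\Lambda$, and finally $0<\delta<u_1/2$, so that
\begin{equation}\label{choice}
\Lambda\,(1-\psi(\zeta u_2))\,u_0\,\omega(u_0)\ge16,\qquad \theta\log\frac{u_1}{2\delta}>\Lambda u_2 .
\end{equation}
With $u=\e w$, define
\[
\phi'(w)=h(w)=\begin{cases}(u/u_1)^{\theta/\e},&u\le u_1,\\ 1,&u_1\le u\le2u_1,\\ e^{-\Lambda(u-2u_1)/\e},&u\ge2u_1.\end{cases}
\]
A trade moves $w$ by at most $\e w$. For small $\e$, formula \eqref{taylor} yields the following bounds.
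\begin{itemize}
\item For $u\le\delta$, we have $\cL_\e\phi\le K(1+w)(2\delta/u_1)^{\theta/\e-1}$.
\item For $\delta\le u\le u_0$, we have $h'(y)\le3\theta h(w)/u$ whenever $|y-w|\le\e w$. Also $b_\e\le-\alpha w$ and $v_\e\le2uw/u_0$. So $\cL_\e\phi\le hw(-\alpha+3\theta/u_0)\le0$.
\item For $u\ge u_0$, all jumps stay in the region where $h'=-\Lambda h$. In the second order term keep only the lost trades. They have probability at least $(1-\psi(\zeta u))/2$, and $h$ increases along them. Since $v_\e(w)\ge v_\e(u_0/\e)\ge u_0\omega(u_0)/(2\e)$, \eqref{bounds} gives
\[
\cL_\e\phi\le h\Big[\chi+\frac{1-\chi u}\e-\frac{\Lambda(1-\psi(\zeta u))u_0\omega(u_0)}{8\e}\Big]\le h\Big[\chi-\frac1\e\Big]\le-h .
\]
We used \eqref{choice} for $u\le u_2$, and $\chi u\ge2$ for $u\ge u_2$.
\end{itemize}
The set $u_0\le u\le u_2$ has $f_\e$-mass at least $\e/K$, and $h\ge e^{-\Lambda u_2/\e}$ on it. From $\int\cL_\e\phi\,df_\e=0$ we get
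\[
\e\,e^{-\Lambda u_2/\e}\le K(2\delta/u_1)^{\theta/\e-1},
\]
which contradicts \eqref{choice} as $\e\to0$. So equality holds in \eqref{mle}. Theorem \ref{T2} now identifies the limit $f$, which therefore does not depend on the sequence. We collect the conclusions.

\begin{theorem}\label{T3}
Let $f_\e$ be steady states of \eqref{bol} with mean one, and let $\e\to0$.

(i) If $\zeta\le\chi$, then \eqref{FP} has a unique steady state $G_{\chi,\zeta}$, and $f_\e\to G_{\chi,\zeta}$ weakly. No wealth escapes.

(ii) If $\zeta>\chi$, then $f_\e$ converges weakly to the density
\[
\frac1m\,G_{\sqrt{\chi\zeta},\sqrt{\chi\zeta}}\Big(\frac wm\Big),\qquad m=\sqrt{\chi/\zeta}.
\]
The remaining fraction of the wealth belongs to agents with wealth of order $1/\e$:
\[
\lim_{\delta\to0}\limsup_{\e\to0}\Big|\int_{\delta\le\e w\le1/\delta}w\,df_\e-\big(1-\sqrt{\chi/\zeta}\,\big)\Big|=0 .
\]
\end{theorem}

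The limit does not depend on $\psi$. Throughout the phase $\zeta>\chi$ the ordinary agents are exactly critical, and their distribution has an exponential tail.

\section{Markets with finitely many agents}

Consider $N$ agents with $w_i\ge0$ and $\sum w_i=N$. Each pair trades by \eqref{rule} at rate $1/(N\e^2)$, and taxation acts as before. This is a Feller process on a compact set, so it has stationary laws. We fix one of them.

Let $b_\e$, $b$ and $C$ be computed from the empirical measure, and put $D_{ij}=\partial_i-\partial_j$. The analogue of \eqref{taylor} for the generator is
\begin{equation}\label{gen}
\cG F=\sum_ib_\e(w_i)\partial_iF+\frac1{2N}\sum_{i<j}(w_i\wedge w_j)^2\,\langle D_{ij}^2F\rangle .
\end{equation}
Here $\langle\cdot\rangle$ is an average over points at which $w_i$ and $w_j$ have moved by at most $N\e$. The stationary mean of $\cG F$ is zero.

Since $b_\e(w_i)\le\chi+w_i(g-\zeta w_i/N)$ and $g\le\zeta c$, the choice $F=\sum(w_i-cN)_+^2$ gives
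\[
\cG F\le(2\chi+1)N-\frac{2\zeta}N\sum_i(w_i-cN)_+^3 .
\]
So, for every $\e$,
\begin{equation}\label{Nup}
E\sum_i(w_i/N-c)_+^3\le\frac{2\chi+1}{2\zeta N}.
\end{equation}

For the lower bound let $g>0$, $N\to\infty$ and $N\e\to0$. We follow the gap $\Delta$ between the two largest fortunes, in a smoothed form. Fix $0<\gamma<c/2$ and put $\alpha=\zeta\gamma/4$. Choose $T\ge1$ so large that $\delta=9/(\alpha T)$ satisfies $9\delta\le c-2\gamma$. Define
\[
Z_i=w_i-T\log\sum_{j\ne i}e^{w_j/T},\qquad Z=\max_iZ_i .
\]
The maximum is attained at a richest agent, say agent $1$, and $\Delta-T\log N\le Z\le\Delta$. Taxation preserves the order of the agents, and $Z\ge Z_1$ after any trade. Hence $\cG\Phi(Z)\ge\cG\Phi(Z_1)$ for every increasing $C^1$ function $\Phi$.

For $j\ge2$ put $d_j=w_1-w_j$ and $p_j=-\partial_jZ_1=e^{w_j/T}/\sum_{l\ge2}e^{w_l/T}$. By \eqref{bprime}, $b_\e'-b'\to0$ uniformly on $[0,N]$ and over all configurations. Integrating $b'=g-2\zeta C$ from $w_j$ to $w_1$, we find that the drift of $Z_1$ is
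\[
H=\sum_{j\ge2}p_j\big(b_\e(w_1)-b_\e(w_j)\big)=\sum_{j\ge2}p_j\Big[(g+o(1))d_j-\frac\zeta N\sum_{l\ge1}(w_l-w_j)_+^2\Big].
\]
For $l\ge2$ we have $p_j(w_l-w_j)_+^2\le T^2p_l$. Thus
\[
H\ge\sum_{j\ge2}p_jd_j\big(g-o(1)-\zeta d_j/N\big)-\zeta T^2,
\]
and the logistic law appears once more. The indices with $d_j>\Delta+3T\log N$ have total weight at most $N^{-2}$. The others satisfy $Z_+\le d_j\le Z+4T\log N$. So, for large $N$,
\begin{equation}\label{H}
H\ge\alpha Z_+-2\zeta T^2\quad\hbox{if }Z\le(c-\gamma)N,\qquad |H|\le(\chi+\zeta)N\quad\hbox{always}.
\end{equation}

Next, let $\Phi'=h>0$ with $h'=\lambda h$, where the function $\lambda$ is bounded uniformly in $N$. Then
\[
D_{ij}^2\Phi(Z_1)=h\,\big[\lambda(D_{ij}Z_1)^2+D_{ij}^2Z_1\big].
\]
At the points averaged in \eqref{gen}, $Z_1$ changes by $o(1)$, while $h$ and each $p_j$ change by a factor between $1/2$ and $2$. At these points, for $j,l\ge2$,
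\begin{align*}
1\le(D_{1j}Z_1)^2&\le4,& D_{1j}^2Z_1&\ge-2p_j/T,\\
(D_{jl}Z_1)^2&\le2(p_j+p_l),& D_{jl}^2Z_1&\ge-2(p_j+p_l)/T.
\end{align*}
Put $V=N^{-1}\sum_{j\ge2}w_j^2\le N$. For each $j\ge2$ we have $N^{-1}\sum_{l\ne j}(w_j\wedge w_l)^2\le V$, the term $l=1$ included. Writing $\lambda_*$ for the infimum of $\lambda$ on $[Z-1,Z+1]$, we obtain
\begin{equation}\label{G}
\frac{\cG\Phi(Z)}{h(Z)}\ge H-\frac{2V}T+\begin{cases}\lambda_*V/4,&\lambda_*\ge0,\\ 6\lambda_*V,&\lambda_*<0.\end{cases}
\end{equation}

Let $z_0=(1+2\zeta T^2)/\alpha$, and choose
\[
\lambda(z)=\begin{cases}8/T+64(1+2\zeta T^2),&z\le z_0+1,\\ 8/T,&z_0+1<z\le\delta N+1,\\ -1/T,&z>\delta N+1.\end{cases}
\]
For large $N$, the right side of \eqref{G} is at least $1$ whenever $Z\le(c-\gamma)N$. This follows from \eqref{H} in three cases.
\begin{itemize}
\item If $Z\le z_0$, then $w_1\le3N/4$, so $V\ge1/16$. The terms in $V$ add up to at least $1+2\zeta T^2$.
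\item If $z_0<Z\le\delta N$, then $H\ge1$, and the terms in $V$ have a nonnegative sum.
\item If $\delta N<Z\le(c-\gamma)N$, the right side is at least $\alpha\delta N-2\zeta T^2-8N/T=N/T-2\zeta T^2$.
\end{itemize}
For $Z>(c-\gamma)N$ it is at least $-KN$, and $h$ is decreasing there. Stationarity therefore gives
\[
E\big[h(Z);\,Z\le(c-\gamma)N\big]\le KN\,h((c-\gamma)N).
\]

On $[-T\log N,(c-2\gamma)N]$ the function $h$ first increases and then decreases, so its minimum is at an endpoint. The values of $\log h-\log h((c-\gamma)N)$ at the two endpoints are
\[
(c-\gamma-9\delta)N/T+O(\log N)\qquad\hbox{and}\qquad\gamma N/T .
\]
Since $c-\gamma-9\delta\ge\gamma$ and $Z\le\Delta$,
\[
\Pr\big(\Delta\le(c-2\gamma)N\big)\le e^{-\gamma N/T+O(\log N)} .
\]
Together with \eqref{Nup}, this establishes our last result.

\begin{theorem}\label{T4}
Let $N\to\infty$ and $N\e\to0$. Under any stationary laws of the $N$-agent market, the largest and second largest fortunes satisfy
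\[
w_{(1)}/N\to(1-\chi/\zeta)_+,\qquad w_{(2)}/N\to0\qquad\hbox{in probability}.
\]
\end{theorem}

Only the values of $\psi$ near zero enter here, so the theorem covers the linear rule of \cite{B6}. The scale $1/N$ for the stakes cannot be enlarged. Indeed, $F=\sum w_i^2$ and the last bound in \eqref{bounds} give $E\sum(w_i/N)^2\le K/(N\e)$. When $N\e\to\infty$, no single agent holds a positive fraction of the wealth.

\section{Conclusions}

The yard-sale model with tax and bias has a phase transition at $\zeta=\chi$. The predicted share $1-\chi/\zeta$ is correct for the Fokker-Planck equation, and for finite markets whose stakes are small compared with $1/N$. In the Boltzmann description the richest agents reach the level at which the odds saturate. In a steady state they then form a class that leaves the rest of the market critical, and their share tends to $1-\sqrt{\chi/\zeta}$. Above the threshold, the continuous trading limit of the steady states thus differs from the large-time behaviour of the limit equation.

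Three questions are not answered here. The first is whether $f(t)$ itself converges in Theorem \ref{T1}. The second is whether the steady states of \eqref{bol} are unique and attracting. The third is how the stationary $N$-agent market divides its wealth when $N\e$ does not tend to zero.

\end{document}
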